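\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zhat}{\widehat{\mathbb{Z}}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{clly}[theorem]{Corollary}
\newtheorem*{intromain}{Theorem \ref{thm:main}}
\newtheorem*{introprosol}{Theorem \ref{thm:prosoluble}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{cnv}{Conventions}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\title{Finiteness properties and embeddings of soluble profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

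\begin{abstract}
We prove a Higman embedding theorem for soluble profinite groups, valid in all homological degrees at once. Every countably based soluble profinite group of derived length $\ell\geq 1$ embeds in a soluble profinite group of derived length $\ell+1$ which has two generators, two relators and type $\FP_\infty$. A single group serves for each $\ell$, and the bound $\ell+1$ is optimal. We also obtain the corresponding theorem for prosoluble groups.
\end{abstract}

\section{Introduction}

A basic way to measure the strength of a finiteness condition is to ask what it imposes on subgroups. For finite presentability the answer is Higman's theorem \cite{Higman}: a finitely generated group embeds in a finitely presented group if and only if it is recursively presented. A recent preprint \cite{OpenAI} shows that the larger group can even be taken to have type $F_\infty$.

The problem changes character when the larger group is required to be soluble. Finite generation is still cheap, since a countable soluble group of derived length $\ell$ embeds in a two-generator group of derived length at most $\ell+2$ \cite{NN}. For finite presentability there is the theorem of Baumslag \cite{Baumslag} and Remeslennikov that a finitely generated metabelian group embeds in a finitely presented metabelian group. For type $\FP_\infty$ no such theorem is possible: by Kropholler's theorem \cite{Kropholler}, a soluble group of type $\FP_\infty$ has finite virtual cohomological dimension, and so has finite rank.

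For profinite groups the natural hypothesis is that the group be countably based, as every closed subgroup of a finitely generated profinite group is. Embeddings into two-generator groups were constructed by Lubotzky and Wilson \cite{LW}. The published embeddings into finitely presented soluble groups of which we are aware concern special classes, chiefly finitely generated metabelian pro-$p$ groups; see Remeslennikov \cite{Remeslennikov} and King \cite{King}, and Kochloukova--Pinto \cite{KP} for type $\FP_n$ with $n$ finite. In type $\FP_\infty$ one might expect the same rigidity as for discrete groups, and Corob Cook asked whether a soluble profinite group of type $\FP_\infty$ over $\Zhat$ must have finite rank \cite[Question 5.2]{CC1}.

In this paper we solve the soluble embedding problem for profinite groups, both for finite presentability and for type $\FP_\infty$. Neither condition places any restriction on subgroups beyond the obvious ones.

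\begin{intromain}
For every $\ell\geq 1$ there is a soluble profinite group $G$ of derived length $\ell+1$ such that:
\begin{enumerate}[(i)]
\item every countably based soluble profinite group of derived length at most $\ell$ is isomorphic to a closed subgroup of $G$;
\item $G$ has a profinite presentation with two generators and two relators;
\item $G$ has type $\FP_\infty$ over $\Zhat$.
\end{enumerate}
No finitely generated profinite group of derived length at most $\ell$ satisfies (i).
\end{intromain}

The estimates behind this theorem do not depend on the derived length, and so they apply equally to prosoluble groups.

\begin{introprosol}
There is a prosoluble group of type $\FP_\infty$ over $\Zhat$, with two generators and two relators, which contains every countably based prosoluble group.
\end{introprosol}

The group $G$ will be a cartesian product of finite soluble groups. Finiteness properties of a profinite group are governed by the ratios
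\[\dim H^n(G,W)/\dim W\]
as $W$ runs over the simple modules, so our task is to embed a given finite soluble group in one for which these ratios are small. We do this one abelian layer at a time, by extending scalars. A large group of roots of unity removes the contribution of the layer to low-degree cohomology with trivial coefficients. This device goes back to Quillen \cite[Section 11]{Quillen}, and weight calculations of the same kind are used for profinite presentations in \cite{GKKL}. Non-trivial weights may still occur with large multiplicity. However, these multiplicities are bounded independently of the degree $N$ of the extension of scalars, while adjoining the Galois group gathers the weights into simple modules of dimension $N$. We can therefore make the ratio small by increasing its denominator.

The construction uses infinitely many primes. In particular it does not settle Kropholler's question of whether a soluble pro-$p$ group of type $\FP_\infty$ has finite rank \cite[Open Question 6.12.1]{RZ}.

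We proceed as follows. Section \ref{sec:background} collects facts about cohomology and proves the numerical criteria for finiteness that we need. Section \ref{sec:scalars} introduces the groups of scalars and counts their weights. Section \ref{sec:finite} proves an embedding theorem for finite soluble groups, and Section \ref{sec:profinite} passes to products. Section \ref{sec:consequences} draws some consequences, and explains a conflict with a statement in \cite{CC2}.

\begin{cnv}
The following notation is in force throughout.
\begin{itemize}
\item Subgroups of profinite groups are closed and homomorphisms are continuous. Generation, presentations and derived series are understood topologically.
\item The letters $p$, $r$ and $N$ denote primes, and $\pi$ denotes a finite set of primes.
\item A \emph{representation in characteristic $r$} is a finite-dimensional vector space over $k=\overline{\F}_r$ with a linear action having open kernel. Representations are denoted by $W$, and $k$ itself is the trivial representation.
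\item The letter $U$ is reserved for \emph{finite} simple modules. Their dimensions are taken over the prime field.
\item We write $h^i(G,W)=\dim H^i(G,W)$, and similarly for $U$.
\item For power series with non-negative coefficients, $\preceq$ means inequality of every coefficient, and $\preceq_n$ means inequality of the coefficients of $1,t,\ldots,t^n$.
\end{itemize}
\end{cnv}

\section{Background}\label{sec:background}

\subsection{Cohomology of finite groups}

Let $T$ be a finite group and let $W$ be a representation of $T$ in characteristic $r$. We shall use four standard facts; see \cite{Brown} for the underlying theory.

\begin{enumerate}[(F1)]
\item The bar complex gives $h^i(T,W)\leq |T|^i\dim W$.

\item If the Sylow $r$-subgroups of $T$ are cyclic, then $h^i(T,W)\leq\dim W$ for all $i$, and $h^2(T,k)=h^1(T,k)$. Indeed, restriction to a Sylow subgroup is injective, and the cohomology groups of a cyclic group are subquotients of the coefficients. Moreover the Schur multiplier of $T$ has order prime to $r$, so that $H^2(T,k)=\Ext(T^{\rm ab},k)$, which has the same dimension as $\Hom(T^{\rm ab},k)$.

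\item Let $W$ be simple and let $V$ be a normal subgroup of $T$. If $V$ is an $r$-group, it acts trivially on $W$. If $V$ has order prime to $r$ and acts non-trivially, then $H^i(T,W)=H^i(T/V,W^V)=0$ for all $i$.

\item The simple representations of $T_1\times T_2$ are the tensor products $W_1\otimes W_2$ of simple representations of the factors. By the K\"unneth formula, the normalised Poincar\'e series
\[P(T,W)=\sum_{i\geq 0}\frac{h^i(T,W)}{\dim W}\,t^i\]
satisfies $P(T_1\times T_2,W_1\otimes W_2)=P(T_1,W_1)\,P(T_2,W_2)$.
\end{enumerate}

\subsection{Finiteness properties of profinite groups}

Let $G$ be a profinite group and put $\Lambda=\Zhat[\![G]\!]$. The group $G$ has \emph{type $\FP_\infty$ over $\Zhat$} if the trivial module $\Zhat$ has a resolution by finitely generated projective profinite $\Lambda$-modules. The criteria in this subsection are versions of known results, originating with Gasch\"utz \cite{Gaschutz} and Swan \cite{Swan} for finite groups and developed for profinite groups in \cite{Lubotzky} and \cite{CCV}. We include proofs of the forms we need.

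\begin{lem}\label{lem:generators}
Let $L$ be a profinite $\Lambda$-module and let $f$ be a positive integer. If $\dim\Hom_\Lambda(L,U)\leq f\dim U$ for every finite simple module $U$, then $L$ is generated by $f$ elements.
\end{lem}
\begin{proof}
The hypothesis passes to quotients of $L$. By compactness we may assume that $L$ is finite, and by Nakayama's lemma that it is semisimple. Let $e(U)$ be the dimension of $U$ over its field of endomorphisms. The hypothesis says that $U$ occurs in $L$ at most $fe(U)$ times. By the density theorem, $\Lambda$ maps onto $\bigoplus U^{e(U)}$, where the sum is over any finite set of pairwise non-isomorphic simple modules. Hence $\Lambda^f$ maps onto $L$.
\end{proof}

If $U$ is a finite simple module of characteristic $r$, then $U\otimes_{\F_r}k$ is a direct sum of simple representations, none of them trivial unless $U$ is trivial. Cohomology commutes with this extension of scalars. The hypotheses of the next two propositions therefore imply the same inequalities for finite simple modules.

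\begin{prop}\label{prop:FP}
Suppose that for each $n\geq 1$ there is an integer $C_n$ such that $h^n(G,W)\leq C_n\dim W$ for every simple representation $W$ in every characteristic. Then $G$ has type $\FP_\infty$ over $\Zhat$.
\end{prop}
\begin{proof}
Put $L_0=\Zhat$ and $f_0=1$. Given a surjection $\Lambda^{f_{n-1}}\to L_{n-1}$, let $L_n$ be its kernel. Dimension shifting gives an exact sequence
\[\Hom_\Lambda(\Lambda^{f_{n-1}},U)\to\Hom_\Lambda(L_n,U)\to H^n(G,U)\to 0.\]
By Lemma \ref{lem:generators}, $L_n$ is generated by $f_n=f_{n-1}+C_n$ elements. Continuing in this way produces a resolution by free modules of finite rank.
\end{proof}

\begin{prop}\label{prop:presentation}
Let $G$ be prosoluble. Suppose that in every characteristic we have $h^2(G,k)\leq h^1(G,k)\leq 1$, and that
\[h^1(G,W)\leq\dim W,\qquad h^2(G,W)-h^1(G,W)\leq\dim W\]
for every non-trivial simple representation $W$. Then $G$ has a profinite presentation with two generators and two relators.
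\end{prop}
\begin{proof}
For every finite simple module $U$, the space of $1$-cocycles satisfies
\begin{equation}\label{eq:cocycles}
\dim Z^1(G,U)=h^1(G,U)+\dim U-h^0(G,U)\leq 2\dim U.
\end{equation}
Suppose that $G$ is not generated by two elements, and let $E$ be a finite quotient of least order which is not generated by two elements. A minimal normal subgroup $U$ of $E$ is abelian, and so is a simple module. Fix a generating pair of $E/U$. Each of its $|U|^2$ lifts to $E$ generates a proper subgroup, which must be a complement to $U$, and distinct lifts generate distinct complements. Thus $E=U\rtimes(E/U)$ and $|Z^1(E/U,U)|\geq|U|^2$. The projection $E\to U$ is a further cocycle, not inflated from $E/U$. This contradicts \eqref{eq:cocycles}.

We may now write $G=F/R$, where $F$ is free profinite of rank two. The five-term exact sequence
\[0\to H^1(G,U)\to H^1(F,U)\to\Hom_F(R,U)\to H^2(G,U)\to 0\]
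and the equality $h^1(F,U)=\dim U+h^0(G,U)$ give
\[\dim\Hom_F(R,U)=\dim U+h^0(G,U)-h^1(G,U)+h^2(G,U)\leq 2\dim U.\]

We claim that $R$ is generated by two elements as a normal subgroup of $F$. By compactness it suffices to prove this for each finite quotient of $R$ by a normal subgroup of $F$. We may also factor out the intersection of the maximal $F$-invariant subgroups of that quotient. What remains is a direct product $A\times Y_1\times\cdots\times Y_u$, where $A$ is a semisimple $G$-module and each $Y_i$ is non-abelian with no proper non-trivial $F$-invariant subgroup. By Lemma \ref{lem:generators} the module $A$ has two generators $a_1,a_2$. Choose $1\neq y_i\in Y_i$. The normal closure of $a_1y_1\cdots y_u$ and $a_2$ contains $[y_i,Y_i]\neq 1$ for each $i$. It therefore contains each $Y_i$, and hence also $A$.
\end{proof}

\section{Scalars and weights}\label{sec:scalars}

Fix primes $p$ and $N$ with $N>p$. Let $\cO$ be the ring of integers of the unramified extension of $\mathbb{Q}_p$ of degree $N$, so that $\cO/p\cO=\F_{p^N}$. Put
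\[m=1+p+\cdots+p^{N-1},\]
and let $\mu\leq\cO^\times$ be the cyclic group of $m$th roots of unity. The Galois group $\Gamma$ is cyclic of order $N$, with a generator which raises each element of $\mu$ to its $p$th power. The metacyclic group
\[M=\mu\rtimes\Gamma\]
acts $\Z_p$-linearly on $\cO$.

In this section $k=\overline{\F}_p$. An embedding of $\F_{p^N}$ in $k$ gives a faithful character $\lambda\colon\mu\to k^\times$, and the characters of $\mu$ are the powers $\lambda^w$ for $w\in\Z/m$.

\begin{lem}\label{lem:M}
The Sylow subgroups of $M$ are cyclic, and every prime dividing $|M|$ is at least $N$. A simple representation of $M$ in characteristic $p$ on which $\mu$ acts non-trivially is induced from a character of $\mu$, and so has dimension $N$.
\end{lem}
\begin{proof}
Let $r$ be a prime dividing $m$. If $p\equiv 1\pmod r$, then $m\equiv N\pmod r$, so that $r=N$ divides $p-1$. This is impossible since $N>p$. Hence $p$ has order exactly $N$ modulo $r$, and $r\equiv 1\pmod N$. This proves the first sentence, and also shows that $m$ is prime to $p-1$. Consequently the group $\Gamma$, which has prime order, acts freely on the non-trivial characters of $\mu$. The second sentence follows from Clifford's theorem.
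\end{proof}

Since $p^N\equiv 1\pmod m$, the power $p^i\in\Z/m$ is defined for $i\in\Z/N$. The weights of $\mu$ in cohomology will be short sums of such powers. We need to count these sums by a bound which involves neither $p$ nor $N$.

\begin{lem}\label{lem:sums}
Let $a\geq 1$, suppose that $N\geq(a+1)^2$, and let $w\in\Z/m$. The equation
\[p^{i_1}+\cdots+p^{i_a}=w\]
has at most $(a+1)(a!)^2$ solutions $(i_1,\ldots,i_a)\in(\Z/N)^a$. If $w=0$ it has none.
\end{lem}
\begin{proof}
First observe that a positive integer $x$ can be written in at most $(a!)^2$ ways as an ordered sum of $a$ non-negative powers of $p$. Indeed, a largest term lies in the interval $[x/a,x]$, which contains at most $1+\log_2a\leq a$ powers of $p$. This term has $a$ possible positions, and we remove it and use induction.

Now choose $a+1$ disjoint intervals in $\Z/N$, each consisting of $a+1$ consecutive residues. Any solution avoids one of these intervals. Fix an interval, and choose $u$ so that translation by $u$ carries it to $\{N-a-1,\ldots,N-1\}$. For a solution avoiding this interval, each $i_\nu+u$ has a representative $j_\nu$ with $0\leq j_\nu\leq N-a-2$. The integer $x=\sum_\nu p^{j_\nu}$ satisfies
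\[0<x\leq ap^{N-a-2}<p^{N-1}<m,\qquad x\equiv p^uw\pmod m.\]
Hence $w\neq 0$, and $x$ is determined by $w$ and the interval. By the first paragraph, at most $(a!)^2$ solutions avoid this interval.
\end{proof}

For positive integers $b$ and $s$, define
\[\kappa(b,s)=\sum_{a=1}^b(2s)^a(a+1)(a!)^2.\]

\begin{prop}\label{prop:weights}
Let $B$ be a direct sum of $s$ non-trivial finite cyclic $p$-groups, and let $\mu$ act on $V=B\otimes_{\Z_p}\cO$ through the second factor. Let $b\geq 1$ and suppose that $N\geq(b+1)^2$. Then $H^b(V,k)^\mu=0$, and each character of $\mu$ occurs in $H^b(V,k)$ at most $\kappa(b,s)$ times. If $s=1$ and $b\leq 2$, each character occurs at most once.
\end{prop}
\begin{proof}
As a $\mu$-module, $V$ is a direct sum of $s$ modules of the form $E=\cO/p^e\cO$. The space
\[X=H^1(E,k)=\Hom(\F_{p^N},k)\]
has as a basis the maps $x_i\colon z\mapsto z^{p^i}$ for $i\in\Z/N$, and $\mu$ acts on $x_i$ by the character $\lambda^{-p^i}$.

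If $p^e>2$, then $H^*(E,k)$ is the tensor product of the exterior algebra on $X$ and the polynomial algebra on a copy of $X$ in degree two. This copy is the image of $X$ under the $e$th Bockstein, extended $k$-linearly. By naturality it has a basis of eigenvectors $y_i$ with characters $\lambda^{-p^i}$. If $p^e=2$, then $H^*(E,k)$ is the polynomial algebra on $X$, and we put $y_i=x_{i-1}^2$, which again has character $\lambda^{-p^i}$. In both cases, the monomials in the $x_i$ and $y_i$ in which no $x_i$ is repeated form a basis of $H^*(E,k)$.

By the K\"unneth formula, $H^b(V,k)$ has a basis of monomials in $2s$ families of variables, each family being indexed by $\Z/N$. Such a monomial has $a$ factors for some $1\leq a\leq b$. If their indices are $i_1,\ldots,i_a$, its character is $\lambda^{-w}$ where $w=p^{i_1}+\cdots+p^{i_a}$. There are at most $(2s)^a$ choices for the families containing the factors, so the first two assertions follow from Lemma \ref{lem:sums}.

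Finally let $s=1$. The values of $w$ are the $p^i$ in degree one, and the $p^i$ together with the $p^i+p^j$ for $i<j$ in degree two, where $0\leq i,j<N$. In each degree these are distinct integers between $0$ and $m-1$.
\end{proof}

\section{Embeddings of finite soluble groups}\label{sec:finite}

\subsection{Sparse groups}

We now fix the constants against which cohomology will be measured. Put $\kappa_1=\kappa_2=1$, and $\kappa_b=\kappa(b,1)$ for $b\geq 3$. Thus $\kappa_b$ bounds the multiplicities in Proposition \ref{prop:weights} when $B$ is cyclic. Define $c_1,c_2,\ldots$ recursively by
\begin{equation}\label{eq:constants}
c_i=\max\Big(\kappa_i,\ \sum_{b=1}^{i-1}\kappa_b\,c_{i-b}\Big).
\end{equation}
These are absolute constants. We have $c_i\geq 1$ for all $i$, and $c_1=c_2=1$.

\begin{defn}\label{def:sparse}
Let $n\geq 2$. A finite group $T$ is \emph{$(n,\pi)$-sparse} if the following hold in every characteristic $r$.
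\begin{enumerate}[(S1)]
\item $h^i(T,W)\leq c_i\dim W$ for $1\leq i\leq n$ and every non-trivial simple representation $W$.
\item $h^i(T,k)\leq 1$ for $1\leq i\leq n$, and $h^2(T,k)\leq h^1(T,k)$.
\item If $r\in\pi$, then $h^i(T,k)=0$ for $1\leq i\leq n$.
\end{enumerate}
\end{defn}

The trivial group is sparse for all $n$ and $\pi$. Condition (S3) allows cohomology with trivial coefficients, provided that it occurs away from the prescribed primes. This freedom is needed, since a non-trivial soluble group has non-trivial abelianisation.

\subsection{Adding an abelian layer}

The following proposition is the main step. Version (a) applies to arbitrary modules. Version (b) avoids the Galois group in a special case, and will save one step of derived length.

\begin{prop}\label{prop:layer}
Let $Q$ be an $(n,\pi)$-sparse finite group, let $p\in\pi$, and let $B$ be a non-zero finite $Q$-module of $p$-power order. Suppose that either
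\begin{enumerate}[(a)]
\item $D=M$; or
\item $D=\mu$, and $B$ is a cyclic group on which $Q$ acts trivially.
\end{enumerate}
Then for every sufficiently large prime $N$ the group
\[T=(B\otimes_{\Z_p}\cO)\rtimes(Q\times D),\]
in which $Q$ acts on $B$ and $D$ acts on $\cO$, is $(n,\pi)$-sparse and contains $B\rtimes Q$.
\end{prop}
\begin{proof}
Put $V=B\otimes_{\Z_p}\cO$. Since $\Z_p\cdot 1$ is a direct summand of $\cO$, the map $x\mapsto x\otimes 1$ embeds the $Q$-module $B$ in $V$. Hence $T$ contains $B\rtimes Q$.

Let $B$ be a direct sum of $s$ non-trivial cyclic groups. Choose $N$ larger than every prime in $\pi$ and every prime dividing $|Q|$, and such that
\begin{equation}\label{eq:largeN}
N\geq(n+1)^2,\qquad N\geq|Q|^n\sum_{b=1}^n\kappa(b,s).
\end{equation}
The right-hand sides do not depend on $N$. Let $W$ be a simple representation of $T$ in characteristic $r$, possibly trivial.

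Suppose first that $r$ divides $|D|$. By Lemma \ref{lem:M} we have $r\geq N$, so $r\notin\pi$ and $r$ divides neither $|V|$ nor $|Q|$. The Sylow $r$-subgroups of $T$ are therefore cyclic, and (S1) and (S2) follow from (F2). Condition (S3) does not apply.

From now on assume that $r$ does not divide $|D|$. If $V$ acts non-trivially on $W$, then (F3) shows that $r\neq p$ and $H^*(T,W)=0$. We may thus assume that $W=W_Q\otimes W_D$, where $W_Q$ and $W_D$ are simple representations of $Q$ and $D$. Taking $D$-invariants is exact, so the Hochschild--Serre spectral sequence for $V$ has the form
\begin{equation}\label{eq:HS}
E_2^{a,b}=H^a(Q,W_Q\otimes Y_b)\Longrightarrow H^{a+b}(T,W),\qquad Y_b=\big(H^b(V,k)\otimes W_D\big)^D.
\end{equation}
Note that
\begin{equation}\label{eq:noinvariants}
H^b(V,k)^\mu=0\qquad(1\leq b\leq n).
\end{equation}
For $r=p$ this is Proposition \ref{prop:weights}, and for $r\neq p$ the whole group $H^b(V,k)$ vanishes.

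If $W_D$ is trivial, then $Y_0=k$ and $Y_b=0$ for $1\leq b\leq n$. Hence
\[H^i(T,W)\cong H^i(Q,W_Q)\qquad(i\leq n),\]
and all the required inequalities are inherited from $Q$. In particular we have now verified (S2) and (S3).

It remains to check (S1) when $W_D$ is non-trivial. Here $Y_0=0$. If $r\neq p$ then every $Y_b$ vanishes, and if $\mu$ acts trivially on $W_D$ then $Y_b=0$ for $b\leq n$ by \eqref{eq:noinvariants}. So assume that $r=p$ and that $\mu$ acts non-trivially on $W_D$. Let $1\leq i\leq n$.

In case (a), Lemma \ref{lem:M} shows that $W_D$ has dimension $N$ and is induced from a character $\chi$ of $\mu$. By Frobenius reciprocity and Proposition \ref{prop:weights},
\[\dim Y_b=\dim\big(H^b(V,k)\otimes\chi\big)^\mu\leq\kappa(b,s)\qquad(1\leq b\leq n).\]
Combining \eqref{eq:HS}, (F1) and \eqref{eq:largeN}, we obtain
\[h^i(T,W)\leq\sum_{b=1}^i|Q|^{i-b}\,\kappa(b,s)\dim W_Q\leq N\dim W_Q=\dim W.\]

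In case (b), $W_D$ is one-dimensional. The group $Q$ acts trivially on $Y_b$, and $\dim Y_b\leq\kappa_b$ for $1\leq b\leq n$. Hence
\[h^i(T,W)\leq\sum_{b=1}^i\kappa_b\,h^{i-b}(Q,W_Q).\]
If $W_Q$ is trivial, then only the term $b=i$ survives, because $p\in\pi$ and $Q$ satisfies (S3). The sum is then $\kappa_i$. If $W_Q$ is non-trivial, the term $b=i$ vanishes and the sum is at most $\sum_{b<i}\kappa_bc_{i-b}\dim W_Q$. In either event \eqref{eq:constants} gives $h^i(T,W)\leq c_i\dim W$.
\end{proof}

\subsection{Induction on the derived length}

\begin{theorem}\label{thm:finite}
Let $S$ be a finite soluble group of derived length at most $\ell$, where $\ell\geq 1$. Let $n\geq 2$, and let $\pi$ be a finite set of primes containing the prime divisors of $|S|$. Then $S$ embeds in an $(n,\pi)$-sparse finite soluble group of derived length at most $\ell+1$.
\end{theorem}
\begin{proof}
If $\ell=1$, write $S$ as a product of cyclic groups of prime power order. Starting with the trivial group, apply Proposition \ref{prop:layer}(b) to each of them in turn. The result is a sparse group containing $S$. It is a direct product of groups of the form $V\rtimes\mu$, and so is metabelian.

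Now let $\ell\geq 2$, and consider the abelian normal subgroup $A=S^{(\ell-1)}$. By induction $S/A$ embeds in an $(n,\pi)$-sparse group $Q$ of derived length at most $\ell$. The Kaloujnine--Krasner theorem \cite{KK} states that an extension of a group $A$ by a group $C$ embeds in the regular wreath product $A\wr C$. Thus
\[S\hookrightarrow A\wr(S/A)\hookrightarrow A\wr Q=B\rtimes Q,\]
where $B$ is the group of functions from $Q$ to $A$.

Let $B_1,\ldots,B_u$ be the non-zero primary components of $B$. They are $Q$-modules, and the corresponding primes lie in $\pi$. Apply Proposition \ref{prop:layer}(a) to $B_1,\ldots,B_u$ in turn, letting the group constructed at each stage act on the next module through its quotient $Q$. We obtain an $(n,\pi)$-sparse group
\[T=\Big(\bigoplus_{j=1}^uB_j\otimes\cO_j\Big)\rtimes(Q\times M_1\times\cdots\times M_u)\]
which contains $B\rtimes Q$. Each $M_j$ is metabelian and $\ell\geq 2$, so the acting group has derived length at most $\ell$. Hence $T$ has derived length at most $\ell+1$.
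\end{proof}

Since $c_1=c_2=1$, a sparse soluble group satisfies the hypotheses of Proposition \ref{prop:presentation}. This already gives a finite form of the embedding theorem.

\begin{clly}
Every finite soluble group of derived length $\ell\geq 1$ embeds in a finite soluble group of derived length at most $\ell+1$ which has a profinite presentation with two generators and two relators.
\end{clly}

\section{Passage to profinite groups}\label{sec:profinite}

\subsection{Products of sparse groups}

A countably based profinite group embeds in the product of a sequence of its finite quotients. Such a product need not even be finitely generated, because infinitely many factors may contribute to the same cohomology group. Definition \ref{def:sparse} is designed to prevent this. A factor acting non-trivially on the coefficients uses up at least one degree in the K\"unneth formula, so only boundedly many such factors can contribute in a given degree. The factors acting trivially are controlled by (S3).

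\begin{prop}\label{prop:product}
Let $T_1,T_2,\ldots$ be finite soluble groups. Suppose that $T_j$ is $(j+1,\pi_j)$-sparse, where $\pi_j$ contains every prime dividing $|T_1|\cdots|T_{j-1}|$. Then $G=\prod_{j\geq 1}T_j$ has type $\FP_\infty$ over $\Zhat$, and has a profinite presentation with two generators and two relators.
\end{prop}
\begin{proof}
Let $W$ be a simple representation of $G$ in characteristic $r$. It factors through a finite subproduct, so $W=\bigotimes_jW_j$, where $W_j$ is a simple representation of $T_j$ and almost all the $W_j$ are trivial. Put $P_j=P(T_j,W_j)$.

Call an index $j$ \emph{exceptional} if it is the least index for which $r$ divides $|T_j|$. There is at most one exceptional index. For any other index $j$, either $r$ does not divide $|T_j|$ or $r\in\pi_j$. In both cases
\begin{equation}\label{eq:trivialfactor}
P(T_j,k)\equiv 1\pmod{t^{j+2}}.
\end{equation}
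The group $H^n(G,W)$ is the direct limit of the groups $H^n(T_1\times\cdots\times T_J,W)$ under inflation, and these inflation maps are injective. By (F4) and \eqref{eq:trivialfactor} their dimensions are eventually constant. Therefore
\[\sum_{n\geq 0}\frac{h^n(G,W)}{\dim W}\,t^n=\prod_{j\geq 1}P_j.\]

Fix $n\geq 1$, put $c(t)=\sum_{i\geq 1}c_it^i$, and divide the factors into three classes.
\begin{itemize}
\item If $j<n$, then $P_j\preceq(1-|T_j|t)^{-1}$ by (F1).
\item If $j\geq n$ and $W_j$ is trivial, then $P_j\equiv 1\pmod{t^{n+1}}$ unless $j$ is exceptional. By (S2), the product of all these factors is $\preceq_n(1-t)^{-1}$.
\item If $j\geq n$ and $W_j$ is non-trivial, then $P_j$ has no constant term, and $P_j\preceq_nc(t)$ by (S1). If there are $\rho$ such indices, their product is $\preceq_nc(t)^\rho\preceq(1-c(t))^{-1}$.
\end{itemize}
It follows that $h^n(G,W)/\dim W$ is at most the coefficient of $t^n$ in
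\[\frac{1}{(1-t)(1-c(t))}\prod_{j<n}\frac{1}{1-|T_j|t}.\]
This coefficient depends on neither $r$ nor $W$. By Proposition \ref{prop:FP}, $G$ has type $\FP_\infty$.

For the presentation we calculate modulo $t^3$, using the fact that every $T_j$ is sparse in degrees one and two. By \eqref{eq:trivialfactor} and (S2), the product of the $P_j$ with $W_j$ trivial is
\[1+e_1t+e_2t^2,\qquad 0\leq e_2\leq e_1\leq 1.\]
Each of the remaining factors has the form $\alpha t+\beta t^2$ with $0\leq\alpha,\beta\leq 1$. If there are no remaining factors, then $W=k$ and $h^2(G,k)\leq h^1(G,k)\leq 1$. If there is exactly one, then
\[\frac{h^1(G,W)}{\dim W}=\alpha\leq 1,\qquad\frac{h^2(G,W)-h^1(G,W)}{\dim W}=\beta+\alpha(e_1-1)\leq 1.\]
If there are two or more, then $h^1(G,W)=0$ and $h^2(G,W)\leq\dim W$. Thus Proposition \ref{prop:presentation} applies.
\end{proof}

\subsection{The universal groups}\label{sec:universal}

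Fix $\ell\geq 1$. Let $S_1,S_2,\ldots$ be a list of the finite soluble groups of derived length at most $\ell$, in which each isomorphism type appears infinitely often. Having chosen $T_1,\ldots,T_{j-1}$, let $\pi_j$ be the set of primes dividing $|S_j||T_1|\cdots|T_{j-1}|$. Use Theorem \ref{thm:finite} to embed $S_j$ in a $(j+1,\pi_j)$-sparse group $T_j$ of derived length at most $\ell+1$. The group
\[G=\prod_{j\geq 1}T_j\]
has derived length at most $\ell+1$, and Proposition \ref{prop:product} applies to it.

Let $H$ be a countably based profinite group of derived length at most $\ell$. Choose open normal subgroups $H_1,H_2,\ldots$ with trivial intersection. We can find distinct indices $j(i)$ with $H/H_i\cong S_{j(i)}$, and so there are continuous injections
\[H\hookrightarrow\prod_iH/H_i\hookrightarrow\prod_jS_j\hookrightarrow G.\]
As $H$ is compact, it is isomorphic to its image, which is closed.

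To see that the derived length cannot be reduced, let $S$ be a finite group of derived length exactly $\ell$, and let $H$ be the product of countably many copies of $S$. Suppose that $H$ lies in a finitely generated profinite group $E$. The image of $H$ in the finitely generated abelian profinite group $E/E'$ has finite exponent, and is therefore finite. So $H\cap E'$ is open in $H$ and contains a copy of $S$. Hence $E'$ has derived length at least $\ell$, and $E$ has derived length at least $\ell+1$. This completes the proof of our main result.

\begin{theorem}\label{thm:main}
For every $\ell\geq 1$ there is a soluble profinite group $G$ of derived length $\ell+1$ such that:
\begin{enumerate}[(i)]
\item every countably based soluble profinite group of derived length at most $\ell$ is isomorphic to a closed subgroup of $G$;
\item $G$ has a profinite presentation with two generators and two relators;
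\item $G$ has type $\FP_\infty$ over $\Zhat$.
\end{enumerate}
No finitely generated profinite group of derived length at most $\ell$ satisfies (i).
\end{theorem}

Neither the constants $c_i$ nor Proposition \ref{prop:product} involve $\ell$. We may therefore repeat the construction with a list $S_1,S_2,\ldots$ in which every finite soluble group appears infinitely often. The product $G$ is then prosoluble, and the same embedding argument gives the following.

\begin{theorem}\label{thm:prosoluble}
There is a prosoluble group of type $\FP_\infty$ over $\Zhat$, with two generators and two relators, which contains every countably based prosoluble group.
\end{theorem}

\section{Soluble profinite groups of type $\FP_\infty$}\label{sec:consequences}

Finitely generated profinite groups are countably based, and this property passes to subgroups, as does solubility. Theorem \ref{thm:main} thus gives a complete description of the subgroups in question.

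\begin{clly}
For a profinite group $H$, the following are equivalent.
\begin{enumerate}[(I)]
\item $H$ is soluble and countably based.
\item $H$ embeds in a finitely presented soluble profinite group.
\item $H$ embeds in a finitely presented soluble profinite group of type $\FP_\infty$ over $\Zhat$.
\end{enumerate}
\end{clly}

In particular, the usual consequences of Kropholler's theorem for discrete groups do not carry over. Already for $\ell=1$ the group $G$ contains $\prod_{\mathbb{N}}\Z_p$ for every $p$. It therefore has infinite rank, so that the answer to \cite[Question 5.2]{CC1} is negative, and no open subgroup has finite cohomological dimension at any prime. For $\ell\geq 3$ it contains an infinite product of copies of the symmetric group of degree four, so no open subgroup is pronilpotent-by-abelian.

We must point out a conflict with the literature. It is stated in \cite{CC2} that if a soluble profinite group $G$ has type $\FP_\infty$ over a profinite ring $R$, then $H^n(G,R[\![G]\!])\neq 0$ for some $n$. The groups of Section \ref{sec:universal} show that this fails as stated, as we now check for $R=\F_p$.

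The resolution in Proposition \ref{prop:FP} splits over $\Zhat$, so reducing it modulo $p$ shows that $G$ has type $\FP_\infty$ over $\F_p$. Put $G_J=\prod_{j>J}T_j$. Exactness of inverse limits of finite groups and Shapiro's lemma give
\[H^n(G,\F_p[\![G]\!])=\varprojlim_JH^n(G,\F_p[G/G_J])=\varprojlim_JH^n(G_J,\F_p),\]
where the last limit is taken along corestriction maps. Since $G_{J-1}=T_J\times G_J$, restriction from $G_{J-1}$ to $G_J$ is surjective, and its composite with corestriction is multiplication by $|T_J|$. The corestriction therefore vanishes whenever $p$ divides $|T_J|$. This happens for infinitely many $J$, so the limit is zero for every $n$.

No result of \cite{CC2} has been used in this paper. That paper deduces from the statement above that torsion-free soluble pro-$p$ groups of type $\FP_\infty$ have finite rank. Our groups are not pro-$p$, and so do not contradict that conclusion.

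\begin{rmk}
For pro-$p$ subgroups, the extra primes can be confined to a small part of the group. Suppose that the list in Section \ref{sec:universal} consists only of the non-trivial $p$-groups of derived length at most $\ell$. In the proof of Theorem \ref{thm:finite}, all the layers $B\otimes\cO$ are then $p$-groups. The cyclic groups $\mu$ and $\Gamma$ used in the whole construction have pairwise coprime orders, all prime to $p$. Hence $G=K\rtimes D$, where $K$ is a pro-$p$ group of derived length $\ell$ containing every countably based pro-$p$ group of derived length at most $\ell$, and $D$ is procyclic-by-procyclic of order prime to $p$. The argument gives no way of dispensing with $D$.
\end{rmk}

\end{document}
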